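\documentclass{amsart}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Fa}{\mathcal{F}}
\newcommand{\ovf}{\overline{\mathcal{F}}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\catc}{\mathbf{C}}
\newcommand{\catd}{\mathbf{D}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\fun}{\operatorname{Fun}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Cob}{\operatorname{Cob}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Positive Topological Field Theories via Weighted Sets}
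\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Banagl's theorem that fields and category-valued actions
can be quantized, over any Eilenberg-complete semiring, to a positive topological
field theory. Each field is labeled by its boundary value together with its action,
and the state sum is the count of the resulting labeled set. One product rule for
such counts yields both coefficient semirings, the formula for disjoint unions and
the gluing formula. Collars enter only once, and the collar argument is included.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We give a short and self-contained proof of M. Banagl's quantization theorem for
positive topological field theories (TFTs) \cite{banagl}. These theories are
modeled on Atiyah's axioms \cite{atiyah}, but their coefficients form a semiring
which is complete in the sense of S. Eilenberg \cite{eilenberg}, so that the sum
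over all fields on a bordism always exists. The framework has since been used to
study exotic spheres by means of fold maps \cite{banaglexotic}, \cite{wrazidlo}.
Here is the statement; its terms are defined in the body of the paper.

\begin{mainthm}[Banagl]
Let $S$ be a complete semiring, $\catc$ a small strict monoidal category, $\Fa$ a
system of fields and $\TT$ a system of $\catc$-valued action exponentials.
Convolution along $\circ$ and along $\otimes$ turns the set $Q$ of functions
$\Mor(\catc)\to S$ into complete semirings $Q^c$ and $Q^m$. For a closed
topological $n$-manifold $M$, the functions $\Fa(M)\to Q$ which are invariant under
homeomorphisms isotopic to the identity form a two-sided semialgebra $Z(M)$ over
$Q^c$ and over $Q^m$. For an $(n+1)$-dimensional bordism $W$, the state sum
\begin{equation}\label{equ.statesum}
 Z_W(f)(\gamma)=\sum_{\substack{F\in\Fa(W)\\ F|_{\partial W}=f,\ \TT_W(F)=\gamma}}1,
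 \qquad f\in\Fa(\partial W),\ \gamma\in\Mor(\catc),
\end{equation}
belongs to $Z(\partial W)$. Moreover, $Z$ is a positive TFT, that is:
\begin{enumerate}
\item $Z(M\sqcup N)\cong Z(M)\hotimes Z(N)$ as semialgebras over $Q^c$ and over $Q^m$.
\item Homeomorphisms $\phi:M\to N$ induce semialgebra isomorphisms
 $\phi_\ast:Z(M)\to Z(N)$, which make $Z(-)$ a covariant functor.
\item The map $\phi_\ast$ depends only on the isotopy class of $\phi$.
\item A homeomorphism of bordisms $\phi:W\to W'$ with boundary restriction
 $\phi_\partial$ satisfies $\phi_{\partial\ast}Z_W=Z_{W'}$.
\item $Z_{W\sqcup W'}=Z_W\hotimes_m Z_{W'}$.
\item Contraction maps $(Z(M)\hotimes Z(N))\times(Z(N)\hotimes Z(P))$ to
 $Z(M)\hotimes Z(P)$. For bordisms $W'$ from $M$ to $N$ and $W''$ from $N$ to $P$,
 one has $Z_{W'\cup_N W''}=\langle Z_{W'},Z_{W''}\rangle$.
\item $Z(M)$ is a Frobenius semialgebra over $Q^c$ and over $Q^m$, and the maps
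 $\phi_\ast$ preserve the counit.
\item The coboundary aggregate $\gA(M)\in Z(M)$ satisfies $\phi_\ast\gA(M)=\gA(N)$
 for every homeomorphism $\phi:M\to N$.
\end{enumerate}
\end{mainthm}

The only earlier proof of the general statement known to us is the one in
\cite{banagl}. There, the semiring laws are computed separately for $Q^c$ and
$Q^m$ (Propositions 4.2 and 4.3). The axioms for fields are then extended to fields
with prescribed boundary values (Lemmas 5.2 and 5.3), and (5) and (6) each require
a further computation with characteristic functions and iterated sums (Theorems
6.8 and 6.10).

We replace these six arguments by one. Instead of fixing a boundary condition, we
attach to each field the label $(F|_{\partial W},\TT_W(F))$. The axioms for fields
and actions then say that the labeled set of a disjoint union, or of a glued
bordism, is a product of the labeled sets of the pieces. Counting takes such
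products to convolutions, by the one-line proof of Lemma \ref{lem.product}, and all
four products in the theorem are convolutions:
\[
\begin{array}{l|l}
\text{operation on labels} & \text{convolution}\\ \hline
(\alpha,\beta)\mapsto\beta\circ\alpha & \text{multiplication of } Q^c\\
(\alpha,\beta)\mapsto\alpha\otimes\beta & \text{multiplication of } Q^m\\
((f,\alpha),(f',\beta))\mapsto(f,f',\alpha\otimes\beta) & \text{tensor product }\hotimes_m\\
((f,g,\alpha),(g,h,\beta))\mapsto(f,h,\beta\circ\alpha) & \text{contraction }\langle-,-\rangle
\end{array}
\]
Thus the semiring laws, (5) and (6) are all obtained by counting the two sides of
a tautological bijection. Two further steps become shorter. Property (8), proved
in \cite{banagl} with mapping cylinders and two appeals to the collar theorem,
follows by renaming boundary points. In (7) no test vector has to be constructed,
since every nonzero state already pairs nontrivially with the unit.

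The construction of $Z$ is Banagl's, and our treatment of (1)--(4) and of the
isotopy invariance of $Z_W$ is a condensed form of his. The tools are familiar as
well. Deriving identities of generating functions from bijections of weighted sets
is standard in combinatorics, see A. Joyal \cite{joyal} and, for spans of
groupoids, \cite{bhw}. Quantization by summing over the fibers of a restriction
map occurs in the work of Freed and Quinn \cite{freedquinn}; see \cite{gp} for a
general account. Convolution along partial operations is developed for quantales
by Dongol, Hayes and Struth \cite{dhs}. The collar argument in Lemma
\ref{lem.extension} is R. Connelly's proof \cite{connelly} of M. Brown's theorem
\cite{brown}. Our contribution is the reduction described above. No result of the
cited papers is assumed.

Section \ref{sec.weighted} proves the product rule, and Section \ref{sec.conv}
derives the two semirings from it. Section \ref{sec.fields} restates the axioms for
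fields and actions in terms of weighted sets. Properties (1)--(6) and (8) are proved
in Section \ref{sec.quant}, and (7) in Section \ref{sec.frob}.

Concerning references: we follow the formulation and numbering of the first arXiv
version of \cite{banagl}.

\section{Semirings and Weighted Sets}
\label{sec.weighted}

A \emph{semiring} $S$ has a commutative monoid structure $(+,0)$ and a monoid
structure $(\cdot,1)$, with both distributive laws and $0s=0=s0$. It is
\emph{complete} if every set-indexed family has a sum, which is the usual one for
families with at most two members, and if
\[
 \sum_{i\in J}s_i=\sum_{k\in K}\ \sum_{\pi(i)=k}s_i,\qquad
 s\sum_i s_i=\sum_i ss_i,\qquad \Big(\sum_i s_i\Big)s=\sum_i s_is
\]
for all maps $\pi:J\to K$ and all $s\in S$. Hence sums may be regrouped, reindexed,
interchanged and multiplied out, and any sum of zeros is zero. We do not assume
that $S$ is commutative.

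A \emph{two-sided $S$-semialgebra} is a semiring with commuting left and right
$S$-semimodule structures such that $s(ab)=(sa)b$ and $(ab)s=a(bs)$. The set
$\fun_S(X)$ of functions $X\to S$ is one under pointwise operations. Infinite sums
in it are also formed pointwise, and precomposition with a map of sets preserves
all of these operations. The \emph{functional tensor product} is, by definition,
$\fun_S(X)\hotimes\fun_S(Y)=\fun_S(X\times Y)$.

\begin{defn}
A \emph{weighted set over} a set $X$ is a set $A$ with a \emph{label} $\ell:A\to X$
and a \emph{weight} $w:A\to S$. Its \emph{count} $\#A\in\fun_S(X)$ is
\[ \#A(x)=\sum_{\ell(a)=x}w(a). \]
An \emph{isomorphism} is a bijection preserving labels and weights.
\end{defn}

Isomorphic weighted sets have the same count, and $\#\bigsqcup_iA_i=\sum_i\#A_i$.
Every function $p:X\to S$ is a count: take $A=X$, $\ell=\id$ and $w=p$.

Let $(x,y)\mapsto xy$ be a partially defined map from $X\times Y$ to a set $V$. The
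\emph{convolution} of $p\in\fun_S(X)$ and $q\in\fun_S(Y)$ is the function
\[ (p\ast q)(v)=\sum_{xy=v}q(y)p(x),\qquad v\in V, \]
where the factors are ordered as in \cite{banagl}. The \emph{product} $A\ast B$ of
weighted sets over $X$ and $Y$ consists of the pairs $(a,b)$ for which
$\ell(a)\ell(b)$ is defined. Such a pair has label $\ell(a)\ell(b)$ and weight
$w(b)w(a)$.

\begin{lemma}\label{lem.product}
(Product Rule.) $\#(A\ast B)=\#A\ast\#B$.
\end{lemma}
\begin{proof}
Group the pairs $(a,b)$ according to $(\ell(a),\ell(b))$ and use distributivity:
\[ \#(A\ast B)(v)=\sum_{xy=v}\ \sum_{\ell(a)=x,\ \ell(b)=y}w(b)w(a)
   =\sum_{xy=v}\#B(y)\,\#A(x). \qedhere \]
\end{proof}

\section{Convolution Semirings}
\label{sec.conv}

\begin{prop}\label{prop.semiring}
For a small category $\catd$, pointwise summation and convolution along
$(\alpha,\beta)\mapsto\beta\circ\alpha$ make $\fun_S(\Mor(\catd))$ a complete
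semiring.
\end{prop}
\begin{proof}
The axioms involving only sums hold pointwise. Let $U$ be the set of identity
morphisms, each labeled by itself and of weight $1$. For weighted sets over
$\Mor(\catd)$ there are isomorphisms
\begin{gather*}
 (A\ast B)\ast C\cong A\ast(B\ast C),\qquad U\ast A\cong A\cong A\ast U,\\
 A\ast\bigsqcup_iB_i\cong\bigsqcup_i(A\ast B_i),\qquad
 \Big(\bigsqcup_iA_i\Big)\ast B\cong\bigsqcup_i(A_i\ast B).
\end{gather*}
Indeed, both sides of the first consist of the triples $(a,b,c)$ with composable
labels, with label $\ell(c)\circ\ell(b)\circ\ell(a)$ and weight $w(c)w(b)w(a)$. The
second holds because a morphism composes with exactly one identity on each side.
The last two are the identity on pairs. Now take counts. Since every function is a
count, Lemma \ref{lem.product} gives associativity, the unit $\#U$, and
distributivity over arbitrary sums. The empty sum shows that $0$ is absorbing.
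\end{proof}

Let $(\catc,\otimes,I)$ be a small strict monoidal category and put
$Q=\fun_S(\Mor(\catc))$. The case $\catd=\catc$ gives the \emph{composition
semiring} $Q^c=(Q,+,\cdot)$. By strictness, $\Mor(\catc)$ is also a monoid under
$\otimes$ with unit $\id_I$. View it as a category $\catd$ with one object, in which
$\alpha$ followed by $\beta$ is $\alpha\otimes\beta$. This case gives the
\emph{monoidal semiring} $Q^m=(Q,+,\times)$. Explicitly,
\begin{equation}\label{equ.products}
 (p\cdot q)(\gamma)=\sum_{\beta\circ\alpha=\gamma}q(\beta)p(\alpha),\qquad
 (p\times q)(\gamma)=\sum_{\alpha\otimes\beta=\gamma}q(\beta)p(\alpha).
\end{equation}

\section{Fields and Actions as Weighted Sets}
\label{sec.fields}

The letters $M,N,P$ stand for closed topological $n$-manifolds. A \emph{bordism}
from $M$ to $N$ is a compact topological $(n+1)$-manifold $W$ with
$\partial W=M\sqcup N$. Homeomorphisms of bordisms respect this decomposition. We
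recall the axioms of \cite{banagl}, listing only those restriction maps that we use.

\begin{defn}
A \emph{system of fields} consists of sets $\Fa(W)$ and $\Fa(M)$, with
$\Fa(\varnothing)$ a point, subject to the following.

\smallskip\noindent
(FRES) Fields can be restricted from a disjoint union or a glued bordism to its
pieces, and from a bordism to a closed $n$-dimensional submanifold, such as a union
of boundary components. Restriction is transitive.

\smallskip\noindent
(FHOMEO) Homeomorphisms $\phi$ of bordisms, or of closed $n$-manifolds, act on
fields by bijections $\phi^\ast$. The action is contravariantly functorial and
commutes with restriction.

\smallskip\noindent
(FDISJ) Restriction gives bijections $\Fa(W\sqcup W')\cong\Fa(W)\times\Fa(W')$ and
$\Fa(M\sqcup N)\cong\Fa(M)\times\Fa(N)$.

\smallskip\noindent
(FGLUE) For $W'$ from $M$ to $N$ and $W''$ from $N$ to $P$, restriction gives a
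bijection $\Fa(W'\cup_NW'')\cong\Fa(W')\times_{\Fa(N)}\Fa(W'')$.

\smallskip\noindent
A \emph{system of $\catc$-valued action exponentials} consists of maps
$\TT_W:\Fa(W)\to\Mor(\catc)$, where $\TT_\varnothing$ has value $\id_I$, such that
\begin{align*}
 &\text{(THOMEO)} & \TT_W(\phi^\ast F)&=\TT_{W'}(F)
   \quad\text{for homeomorphisms }\phi:W\to W',\\
 &\text{(TDISJ)} & \TT_{W\sqcup W'}(F)&=\TT_W(F|_W)\otimes\TT_{W'}(F|_{W'}),\\
 &\text{(TGLUE)} & \TT_{W'\cup_NW''}(F)&=\TT_{W''}(F|_{W''})\circ\TT_{W'}(F|_{W'}).
\end{align*}
\end{defn}

Regard $\Fa(W)$ as a weighted set over $\Fa(\partial W)\times\Mor(\catc)$, with
\[ \ell(F)=(F|_{\partial W},\TT_W(F)),\qquad w(F)=1. \]
We identify $\Fa(M\sqcup N)$ with $\Fa(M)\times\Fa(N)$ by (FDISJ). For $W$ from $M$
to $N$, the label is then $(F|_M,F|_N,\TT_W(F))$, by (FRES). Write $\ast_m$ and
$\ast_c$ for the products, and the convolutions, belonging to the operations
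\[ (f,\alpha)(f',\beta)=(f,f',\alpha\otimes\beta)\qquad\text{and}\qquad
   (f,g,\alpha)(g',h,\beta)=(f,h,\beta\circ\alpha), \]
respectively. The second is defined when $g=g'$ and $\beta\circ\alpha$ exists.

\begin{prop}\label{prop.fields}
Restriction to the two pieces gives isomorphisms of weighted sets
\[ \Fa(W\sqcup W')\cong\Fa(W)\ast_m\Fa(W'),\qquad
   \Fa(W'\cup_NW'')\cong\Fa(W')\ast_c\Fa(W''). \]
\end{prop}
\begin{proof}
The first map is bijective by (FDISJ). By (FGLUE), the pairs of fields which agree
on $N$ correspond bijectively to the fields on $W'\cup_NW''$. By (TGLUE), the two
actions of every such pair are composable. Hence the second map is bijective, too.
The maps preserve the boundary part of the label by (FRES), and the action part by
(TDISJ) and (TGLUE). All weights are $1$.
\end{proof}

\section{Quantization}
\label{sec.quant}

An \emph{isotopy} from $\phi:M\to N$ to $\psi:M\to N$ is a level preserving
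homeomorphism $M\times[0,1]\to N\times[0,1]$ which is $\phi$ at level $0$ and $\psi$
at level $1$. Let $\Homeo_0(M)$ be the group of homeomorphisms isotopic to $\id_M$,
and let $\ovf(M)$ be the set of its orbits in $\Fa(M)$. Put
\[ E(M)=\fun_Q(\Fa(M))=\fun_S(\Fa(M)\times\Mor(\catc)). \]
A homeomorphism $\phi:M\to N$ induces $\phi_\ast:E(M)\to E(N)$,
$\phi_\ast z=z\circ\phi^\ast$. This is covariantly functorial, and it preserves sums
and both semialgebra structures. The \emph{state module} is the subsemialgebra
\[ Z(M)=\{z\in E(M)\mid\xi_\ast z=z\text{ for all }\xi\in\Homeo_0(M)\}
       =\fun_Q(\ovf(M)). \]

\begin{prop}\label{prop.modules}
Properties (1), (2) and (3) hold.
\end{prop}
\begin{proof}
An isotopy starting at the identity preserves connected components. So
$\Homeo_0(M\sqcup N)=\Homeo_0(M)\times\Homeo_0(N)$, and by (FHOMEO) this group acts
factorwise on $\Fa(M)\times\Fa(N)$. Thus $\ovf(M\sqcup N)=\ovf(M)\times\ovf(N)$, which
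gives (1). Let $z\in Z(M)$. If $\phi$ and $\psi$ are isotopic, then
$\phi_\ast z=\psi_\ast(\psi^{-1}\phi)_\ast z=\psi_\ast z$, which is (3). In particular,
$\xi_\ast\phi_\ast z=\phi_\ast z$ for $\xi\in\Homeo_0(N)$. So $\phi_\ast$ maps $Z(M)$ to
$Z(N)$, and (2) follows.
\end{proof}

For $z\in E(M)$ and $z'\in E(N)$, define
\[ (z\hotimes_mz')(f,f')=z(f)\times z'(f'),\qquad
   (z\hotimes_cz')(f,f')=z(f)\cdot z'(f'). \]
The \emph{contraction} of $z\in E(M\sqcup N)$ and $z'\in E(N\sqcup P)$ is
\[ \langle z,z'\rangle(f,h)=\sum_{g\in\Fa(N)}(z\hotimes_cz')(f,g,g,h)
   =\sum_{g\in\Fa(N)}z(f,g)\cdot z'(g,h). \]
If $z$ and $z'$ are states, then these expressions depend only on the orbits of
$f,f',h$, so they define states. Inserting (\ref{equ.products}) shows that
\[ z\hotimes_mz'=z\ast_mz',\qquad\langle z,z'\rangle=z\ast_cz'. \]
Finally, definition (\ref{equ.statesum}) reads
\[ Z_W=\#\Fa(W)\in E(\partial W). \]

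\begin{thm}\label{thm.main}
(Invariance, Disjoint Union and Gluing.) The identities in (4), (5) and (6) hold.
\end{thm}
\begin{proof}
For $\phi:W\to W'$, axioms (FHOMEO) and (THOMEO) show that $\phi^\ast$ maps the
fields with label $(f,\gamma)$ bijectively to those with label
$(\phi_\partial^\ast f,\gamma)$. Hence $Z_{W'}(f)=Z_W(\phi_\partial^\ast f)$, which is
(4). For (5) and (6), take counts in Proposition \ref{prop.fields} and apply Lemma
\ref{lem.product}.
\end{proof}

We still have to see that $Z_W$ lies in $Z(\partial W)$. This is the one place where
the local structure of manifolds is used.

\begin{lemma}\label{lem.extension}
Every $\xi\in\Homeo_0(\partial W)$ extends to a homeomorphism of the bordism $W$.
Consequently, $Z_W\in Z(\partial W)$.
\end{lemma}
\begin{proof}
Attach an external collar to form $X=W\cup(\partial W\times[0,\infty))$, where
$x\in\partial W$ is identified with $(x,0)$. Cover $\partial W$ by finitely many
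half-space charts $V_i\times(-\infty,0]\subset W$, with $V_i=V_i\times0$ open in
$\partial W$. Together with the collar, these give open sets
$V_i\times\real\subset X$. Choose a partition of unity $\{\lambda_i\}$ on $\partial W$
with $\supp\lambda_i\subset V_i$, and let $\theta(t)=\min(1,\max(0,1+t))$. Then
\[ g_i(x,t)=(x,\ t+\lambda_i(x)\theta(t)) \]
is a homeomorphism of $V_i\times\real$. (The inverse sends $(x,s)$ to
$(x,s-\lambda\,\theta(\frac{s-\lambda}{1+\lambda}))$, where $\lambda=\lambda_i(x)$.) It
is the identity off $\supp\lambda_i\times[-1,\infty)$, which is closed in $X$, so it
extends to $X$ by the identity. The composite $g$ of all the $g_i$ sends $(x,t)$ to
$(x,t+1)$ for $x\in\partial W$ and $t\geq0$. Therefore $g$ maps $W$ onto
$W\cup(\partial W\times[0,1])$.

If $H$ is an isotopy from $\id_{\partial W}$ to $\xi$, then $g^{-1}(\id_W\cup H)g$ is a
homeomorphism of $W$ extending $\xi$. It is one of bordisms, as $\xi$ preserves
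components. By (4), $\xi_\ast Z_W=Z_W$.
\end{proof}

Let $\Cob(M)$ consist of the bordisms from $\varnothing$ to $M$, taken up to
homeomorphisms which are the identity on $M$. This is a set, because a compact
manifold has at most continuum many points. By (4), $Z_W$ depends only on the class
$[W]$. The \emph{coboundary aggregate} is
\[ \gA(M)=\sum_{[W]\in\Cob(M)}Z_W\in Z(M). \]

\begin{thm}
Property (8) holds.
\end{thm}
\begin{proof}
Given $\phi:M\to N$ and $[W]\in\Cob(M)$, rename each boundary point $x$ as $\phi(x)$,
and give the interior points distinct names outside $N$. This produces a bordism
$W^\phi$ from $\varnothing$ to $N$ and a homeomorphism $W\to W^\phi$ extending $\phi$.
The existence of such a homeomorphism determines $[W^\phi]$ from $[W]$ and
conversely. Thus $[W]\mapsto[W^\phi]$ is a bijection $\Cob(M)\to\Cob(N)$, with inverse
given by $\phi^{-1}$. By (4), $\phi_\ast Z_W=Z_{W^\phi}$. Now sum over $[W]$.
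\end{proof}

\begin{remark}
We never used that isotopies preserve the levels strictly between $0$ and $1$. The
Main Theorem therefore also holds, with the same proof, if isotopy is replaced by
pseudo-isotopy throughout.
\end{remark}

\section{The Frobenius Structure}
\label{sec.frob}

Let $R$ be $Q^c$ or $Q^m$. A two-sided $R$-semialgebra is \emph{Frobenius} if it is
equipped with an $R$-bisemimodule homomorphism $\epsilon$ to $R$, the \emph{counit},
such that the form $\epsilon(zz')$ is nondegenerate. As in \cite[Section 7]{banagl},
nondegeneracy means that no nonzero vector pairs to zero with all vectors. We prove
this in both arguments.

\begin{prop}
Property (7) holds with the counit $\epsilon_M(z)=\sum_{f\in\Fa(M)}z(f)$.
\end{prop}
\begin{proof}
Since $R$ is complete, $\epsilon_M$ is additive and $R$-linear on both sides.
Reindexing by $\phi^\ast$ gives $\epsilon_N\phi_\ast=\epsilon_M$. The unit $1$ of $Z(M)$
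satisfies $\epsilon_M(z1)=\epsilon_M(1z)=\epsilon_M(z)$, so it suffices to show that
$\epsilon_M(z)=0$ forces $z=0$. This is Eilenberg's swindle. Let $q=z(f)$ be one term
of the sum and $r$ the sum of the others, so that $q+r=0$. Put
$\sigma=\sum_{k\in\nat}q$ and $\rho=\sum_{k\in\nat}r$. Then $\sigma+\rho=0$ and
$q+\sigma=\sigma$, whence $q=q+\sigma+\rho=\sigma+\rho=0$.
\end{proof}

This completes the proof of the Main Theorem.

\end{document}
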